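\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gs}{\mathbb{G}_{\mathrm s}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ra}{\mathscr{A}}
\newcommand{\re}{\mathscr{E}}
\newcommand{\rf}{\mathscr{F}}
\newcommand{\ri}{\mathscr{I}}
\newcommand{\rk}{\mathscr{K}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
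\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[Intrinsic description of the field algebra]
{An intrinsic description of the field $C^*$-algebra of a symplectic space and of its graded subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the field $C^*$-algebra, or resolvent algebra, of a symplectic space $\Xi$ of any dimension can be described without reference to generators. In an irreducible representation, an operator belongs to it if and only if its orbit under phase space translations is norm continuous for the weak topology of $\Xi$, has norm convergent means along every line, and is uniformly weakly continuous under dilations. We also treat arbitrary representations, all graded subalgebras and the extended field algebra, and we estimate the distance to the latter with optimal constants. In particular, the description of a single component due to Georgescu and Iftimovici holds in every dimension and, after multiplication by the commutant, in every representation. As an application, the algebra is closed under weak integrals if the dimension of $\Xi$ is at most countable.
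\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $C^*$-algebra $\rf$ generated by the field operators of a symplectic space $\Xi$ goes back to D.~Kastler \cite{Kas}. It is best known as the \emph{resolvent algebra}, after D.~Buchholz and H.~Grundling \cite{BG}, who found it independently and showed that it is stable under interacting dynamics. Since $\rf$ is defined by generators, one usually proves that an operator belongs to it by constructing approximations. Our purpose is to replace such constructions by necessary and sufficient conditions on the operator.

V.~Georgescu and A.~Iftimovici \cite{GI} proved that $\rf$ is graded by the finite dimensional subspaces $E\subset\Xi$. One of their main results \cite[Th.~1.11]{GI} describes each component $\rf(E)$ by three such conditions, provided that $\Xi$ is finite dimensional and the representation is irreducible; an extension to finite multiplicity is indicated in \cite[Rem.~5.4]{GI}. This does not describe $\rf$ itself, whose elements are limits of sums of terms attached to subspaces that are not known in advance.

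Later work has clarified the relation between $\rf$ and its abelian analogue $\cg_\Xi$. T.~van Nuland \cite{vN} obtained $\rf$ by quantization and, in finite dimension, described the elements of $\cg_\Xi$ by series expansions and computed its spectrum. W.~Bauer and R.~Fulsche \cite{BF} asked whether $\rf$ and $\cg_\Xi$ correspond in the sense of R.~Werner \cite{We}. Fulsche \cite{Fu} has recently proved that they do in every finite dimension. Thus an operator with norm continuous orbit belongs to $\rf$ if and only if its Berezin transform belongs to $\cg_\Xi$. This transfers the membership problem to $\cg_\Xi$, which is again defined by generators. T.~Kanda \cite{Ka} has decided membership, in finite and in infinite dimension, for averages of $C_0$ functions of single fields. As far as we know, no intrinsic description of $\cg_\Xi$ or of $\rf$ has been given, even for $\dim\Xi=2$.

We fix the notations in \S\ref{ss:not} and state the results in \S\ref{ss:gr}--\S\ref{ss:app}. The main one is Theorem \ref{th:main}.

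\subsection{}\label{ss:not}
We follow the conventions of \cite{GI}. Let $(\Xi,\sigma)$ be a nonzero symplectic space, $\G(\Xi)$ the set of its finite dimensional subspaces, and $\Gs(\Xi)$ the cofinal subset of nonzero symplectic ones. The $\sigma$-orthogonal of $E$ is $E^\sigma$. We have $E^{\sigma\sigma}=E$ if $E\in\G(\Xi)$ and $\Xi=F\oplus F^\sigma$ if $F\in\Gs(\Xi)$. The \emph{weak topology} of $\Xi$ is defined by the linear forms $\sigma(\cdot,\eta)$, $\eta\in\Xi$. It is the usual topology if $\dim\Xi<\infty$.

A \emph{representation} is a map $W$ from $\Xi$ to the unitary operators of a Hilbert space $\ch$, strongly continuous on finite dimensional subspaces, with $W(\xi+\eta)=\e^{\frac{\rmi}{2}\sigma(\xi,\eta)}W(\xi)W(\eta)$. Its commutant is $\Com=W(\Xi)'$. It is \emph{factorial} if $W(\Xi)''\cap\Com=\C$. If $\mathcal A,\cb$ are sets of operators, $\mathcal A\cdot\cb$ is the closed linear span of the products.

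For a bounded measure $\mu$ on some $E\in\G(\Xi)$ let $W(\mu)=\int_EW(\eta)\mu(\dd\eta)$. The norm closure of the set of these operators is the \emph{Kastler algebra} $\rk$. Let $L^1(E)$ be the space of absolutely continuous measures on $E$, with $L^1(0)=\C\delta_0$, and let $\rf(E)$ be the closure of $W(L^1(E))$. The \emph{field algebra} $\rf$ is the closed linear span of the $\rf(E)$. We use the following facts \cite[\S1.3]{GI}. The $\rf(E)$ are $C^*$-algebras with $\rf(E)\cdot\rf(G)=\rf(E+G)$, and $\rf$ is the $C^*$-algebra generated by the resolvents of the field operators. For each $E$ there is a morphism $\cp_E:\rf\to\rf$ which is the identity on $\rf(G)$ if $G\subset E$ and is zero on the other components.

Finally, let $\ra$ be the norm closure of $\bigcup_{F\in\Gs(\Xi)}W(F)''$, so $\rf\subset\rk\subset\ra$. For $T\in B(\ch)$ and $r>0$ set
\[
\alpha_\xi(T)=W(\xi)^*TW(\xi),\qquad
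M^r_\xi T=\frac1r\int_0^r\alpha_{t\xi}(T)\,\dd t\quad\text{(weak integral)}.
\]
Then $\alpha$ is an action of the additive group $\Xi$, we have $\|\alpha_\xi(T)-T\|=\|[W(\xi),T]\|$, and
\begin{equation}\label{eq:alpha}
\alpha_\xi(W(\mu))=\int_E\e^{\rmi\sigma(\xi,\eta)}W(\eta)\,\mu(\dd\eta).
\end{equation}

\subsection{Grassmann $C^*$-algebra}\label{ss:gr}
Let $X$ be a finite dimensional real vector space and $\cb$ a Banach space. We denote by $\cg_X(\cb)$ the closure, in the sup norm, of the sum of the spaces $C_0(X/Y;\cb)$ over all subspaces $Y\subset X$. The Grassmann $C^*$-algebra is $\cg_X=\cg_X(\C)$. We say that $f:X\to\cb$ is \emph{ergodic} if it is bounded and uniformly continuous and if, for each $y\in X$, the functions $\frac1r\int_0^rf(\cdot+ty)\,\dd t$ converge uniformly as $r\to\infty$.

\begin{theorem}\label{th:ab}
If $f$ is ergodic then
\begin{equation}\label{eq:ab}
\dist(f,\cg_X(\cb))\le\limsup_{\lambda\to1}\,\sup_{x\in X}\|f(\lambda x)-f(x)\|.
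\end{equation}
The space $\cg_X(\cb)$ is the set of ergodic functions for which the right hand side is zero.
\end{theorem}

The main new point of the paper lies here: \emph{any average of an ergodic function over dilations belongs to $\cg_X(\cb)$} (Proposition \ref{pr:dil}).

\subsection{}\label{ss:main}
Consider the following conditions on $T\in B(\ch)$:
\begin{itemize}
\item[(a)] $\|[W(\xi),T]\|\to0$ if $\xi\to0$ in the weak topology of $\Xi$;
\item[(b)] for each $\xi\in\Xi$, $M^r_\xi T$ converges in norm as $r\to\infty$;
\item[(c)] $\displaystyle\lim_{\lambda\to1}\,\sup_{\xi\in\Xi}\big|\braket{u}{(\alpha_{\lambda\xi}(T)-\alpha_\xi(T))v}\big|=0$ for all $u,v\in\ch$.
\end{itemize}

\begin{theorem}\label{th:main}
Let $\Xi$ be a symplectic space of any dimension. If $W$ is irreducible then $\rf$ is the set of $T\in B(\ch)$ which satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}.

More generally, $\rf$ is the set of $T\in W(\Xi)''$ which satisfy these conditions if $W$ is factorial, and the set of $T\in\ra$ which satisfy them if $W$ is arbitrary.
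\end{theorem}

None of the three conditions can be omitted, see \S\ref{ss:ex}. For finite dimensional $\Xi$ and irreducible $W$ one could deduce the theorem from Theorem \ref{th:ab} and \cite{Fu}. We argue directly, because operator valued symbols and norm estimates are needed below.

\begin{corollary}\label{co:wap}
{\rm(1)} In any representation, $\rf$ is the set of $T\in\rk$ which satisfy {\rm(c)}.

{\rm(2)} If $\dim\Xi<\infty$ and $W$ is irreducible, then $T\in\rf$ if and only if $T$ satisfies {\rm(c)} and its orbit $\{\alpha_\xi(T)\mid\xi\in\Xi\}$ is relatively weakly compact in the Banach space $B(\ch)$.
\end{corollary}

\subsection{}\label{ss:ext}
Following \cite[Sec.~5]{GI}, for $E\in\G(\Xi)$ let $\re(E)$ be the set of $T\in B(\ch)$ such that:
\begin{itemize}
\item[(i)] $\xi\mapsto\alpha_\xi(T)$ is norm continuous on finite dimensional subspaces;
\item[(ii)] $[W(\xi),T]=0$ for $\xi\in E^\sigma$;
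\item[(iii)] $\|(W(\xi)-1)T\|\to0$ if $\xi\to0$ in $E$.
\end{itemize}
The \emph{extended field algebra} $\re$ is the closed linear span of the $\re(E)$. Theorem 1.11 of \cite{GI} says that $\re(E)=\rf(E)$ if $\dim\Xi<\infty$ and $W$ is irreducible. We remove both hypotheses.

\begin{theorem}\label{th:comp}
For arbitrary $\Xi$, $W$ and $E\in\G(\Xi)$ we have
\[
\re(E)=\rf(E)\cdot\Com,\qquad \rf(E)=\re(E)\cap\ra.
\]
Hence $\re=\rf\cdot\Com$, and $\re(E)=\rf(E)$ whenever $W$ is irreducible.
\end{theorem}

This result is of the same nature as Landstad's characterization of crossed products \cite{La}. Its proof does not use \cite[Th.~1.11]{GI}.

To describe $\re$ we need a norm version of (c). For $F\in\Gs(\Xi)$ set
\[
\delta_F(T)=\sup_{K\in\rf(F),\,\|K\|\le1}\ \limsup_{\lambda\to1}\ \sup_{\xi\in F}\big\|K^*\big(\alpha_{\lambda\xi}(T)-\alpha_\xi(T)\big)K\big\|.
\]
Let $\delta(T)=\limsup_F\delta_F(T)$, taken along the directed set $\Gs(\Xi)$. So $\delta=\delta_\Xi$ if $\dim\Xi<\infty$.

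\begin{theorem}\label{th:dist}
Let $\Xi$ and $W$ be arbitrary. If $T\in B(\ch)$ satisfies {\rm(a)} and {\rm(b)} then
\begin{equation}\label{eq:dist}
\tfrac12\,\delta(T)\le\dist(T,\re)\le\delta(T),
\end{equation}
and both constants are optimal. The algebra $\re$ is the set of $T\in B(\ch)$ which satisfy {\rm(a)}, {\rm(b)} and $\delta(T)=0$.
\end{theorem}

\subsection{}\label{ss:sub}
Let $\cs\subset\G(\Xi)$ be stable under sums and let $\rf(\cs)$ be the closed linear span of the $\rf(G)$ with $G\in\cs$. The algebras generated by N-body Hamiltonians are of this form \cite[\S4.3]{GI}. If $E\in\G(\Xi)$ contains some element of $\cs$, then it contains a greatest one, denoted $E_\cs$. We will see that $\cp_ET$ is the mean value of $\alpha_\xi(T)$ over $\xi\in E^\sigma$. So the next result, combined with Theorem \ref{th:main}, describes $\rf(\cs)$ in terms of orbits only.

\begin{theorem}\label{th:sub}
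An operator $T\in\rf$ belongs to $\rf(\cs)$ if and only if, for each $E\in\G(\Xi)$, the operator $\cp_ET$ commutes with $W((E_\cs)^\sigma)$ when $E_\cs$ exists and is zero otherwise.
\end{theorem}

\subsection{}\label{ss:app}
The conditions of Theorem \ref{th:main} behave well under dominated convergence. This has the following consequences.

\begin{corollary}\label{co:int}
Let $W$ be irreducible, $\nu$ a finite measure, and $s\mapsto T_s\in\rf$ a bounded map with measurable matrix elements. The weak integral $T=\int T_s\,\nu(\dd s)$ belongs to $\rf$ if and only if it satisfies {\rm(a)}. If the algebraic dimension of $\Xi$ is finite or countable, then it always belongs to $\rf$.
\end{corollary}

\begin{corollary}\label{co:dyn}
Let $W$ be irreducible and $\dim\Xi$ finite or countable. Let $H_0$ be self-adjoint with $\e^{\rmi tH_0}\rf\e^{-\rmi tH_0}=\rf$ for all $t$, and let $H=H_0+V$ with $V=V^*\in\rf$. Then $\e^{\rmi tH}\e^{-\rmi tH_0}\in\rf$ and $\e^{\rmi tH}\rf\e^{-\rmi tH}=\rf$ for all $t$.
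\end{corollary}

For example, $H_0$ may be any quadratic Hamiltonian if $\dim\Xi<\infty$. Results of this type for particular integrands and potentials are in \cite[Prop.~6.1]{BG}, \cite[Lemma~2.1]{Bu} and \cite[Th.~4.5]{Ka}. The use of dominated convergence and of the Dyson series in this context is taken from \cite{BG,Bu}. The last assertion of Corollary \ref{co:int} fails for infinite dimensional Hilbert spaces $\Xi$, by \cite[Th.~5.1]{Ka}.

\section{Grassmann $C^*$-algebra}

In this section we prove Theorem \ref{th:ab}. We fix a norm $|\cdot|$ on $X$, use the sup norm for functions, and set $\tau_yf=f(\cdot+y)$.

\subsection{Means}
Let $M_y^r=\frac1r\int_0^r\tau_{ty}\,\dd t$. These are commuting contractions on the bounded uniformly continuous functions, and they commute with translations. Hence the ergodic functions form a closed translation invariant subspace, on which the strong limits $M_y=\lim_rM^r_y$ are commuting contractions. Since $\|\tau_{sy}M^r_yf-M^r_yf\|\le2|s|\|f\|/r$, the function $M_yf$ is invariant under $\R y$. If $f$ is already invariant under $\R y$ then $M_yf=f$.

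If $y_1,\dots,y_m$ is a basis of a subspace $Y$, set $M_Y=M_{y_1}\cdots M_{y_m}$, with $M_Y=1$ if $Y=0$. Then $M_Yf$ is $Y$-invariant, and $M_Y$ fixes the $Y$-invariant functions. If $M'_Y$ comes from another basis then $M_Y=M_Y'M_Y=M_YM_Y'=M_Y'$. So $M_Y$ depends only on $Y$.

\subsection{Limits at infinity}
Let $\dot\R$ be the one point compactification of $\R$. Define $\iota:X\to\dot\R^{X^*}$ by $\iota(x)=(k(x))_{k\in X^*}$ and let $\Omega$ be the closure of $\iota(X)$. This compact space is a model of the spectrum of $\cg_X$ computed in \cite{vN}. We use ultrafilters to localize at infinity, as in \cite{GI06}.

\begin{lemma}\label{lm:uf}
Let $g:X\to\cb$. Assume that for each ultrafilter $\cu$ on $X$ the limit $\lim_\cu g$ exists in norm and depends only on $\lim_\cu\iota$. Then $g\in\cg_X(\cb)$.
\end{lemma}

\begin{proof}
Each $\omega\in\Omega$ equals $\lim_\cu\iota$ for some $\cu$; set $\tilde g(\omega)=\lim_\cu g$. Then $\tilde g\circ\iota=g$. The sets $\iota^{-1}(V)$, with $V$ a neighborhood of $\omega$, generate a filter, and $g$ tends to $\tilde g(\omega)$ along every finer ultrafilter, hence along this filter. So for $\varepsilon>0$ there is an open $V\ni\omega$ with $\|g(x)-\tilde g(\omega)\|\le\varepsilon$ if $\iota(x)\in V$. It follows that $\|\tilde g(\omega')-\tilde g(\omega)\|\le\varepsilon$ for $\omega'\in V$. Thus $\tilde g$ is continuous.

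By a partition of unity, $\tilde g$ is a uniform limit of sums of functions $\varphi\otimes b$ with $\varphi\in C(\Omega)$, $b\in\cb$. By the Stone--Weierstrass theorem, the constants and the products $\prod_{j=1}^n\varphi_j(\omega_{k_j})$ with $\varphi_j\in C_0(\R)$ are total in $C(\Omega)$. The composition of such a product with $\iota$ belongs to $C_0(X/Y)$ with $Y=\bigcap_j\ker k_j$.
\end{proof}

\subsection{Averages over dilations}

\begin{proposition}\label{pr:dil}
Let $\chi\in C_{\mathrm c}(\R)$ and set $(Df)(x)=\int_\R\chi(\lambda)f(\lambda x)\,\dd\lambda$. If $f$ is ergodic then $Df\in\cg_X(\cb)$.
\end{proposition}

\begin{proof}
Let $\cu$ be an ultrafilter and $\omega=\lim_\cu\iota$. The set $Z=\{k\in X^*\mid\omega_k\ne\infty\}$ is a linear subspace on which $k\mapsto\omega_k$ is linear. Choose $a\in X$ with $\omega_k=k(a)$ for $k\in Z$, and let $Y=Z^\perp\subset X$. Then $Y$ and the class of $a$ in $X/Y$ depend only on $\omega$, and $x\to a$ in $X/Y$ along $\cu$. By Lemma \ref{lm:uf} it suffices to prove
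\begin{equation}\label{eq:lim}
\lim\nolimits_\cu Df=(DM_Yf)(a).
\end{equation}

We claim that \emph{if $N\subsetneq Y$ is a subspace and $g$ is ergodic and $N$-invariant, then there is $y\in Y\setminus N$ such that $\lim_\cu D(g-M_yg)=0$.}

Write $X=N\oplus X'$ and let $x'$ be the component of $x$ in $X'$. Some $k\in X^*$ vanishes on $N$ but not on $Y$. Then $k\notin Z$, so $|k(x')|=|k(x)|\to\infty$ and therefore $|x'|\to\infty$ along $\cu$. Let $y=\lim_\cu x'/|x'|$. This is a unit vector of $X'$, so $y\notin N$. If $k\in Z$ then $k(x')=k(x)$ has a finite limit, hence $k(y)=0$. Thus $y\in Y$.

By $N$-invariance, $(D\tau_{ty}g)(x)=\int\chi(\lambda)g(\lambda x'+ty)\,\dd\lambda$. If we replace $y$ by $x'/|x'|$ in this integral, it becomes $\int\chi(\lambda-t/|x'|)g(\lambda x')\,\dd\lambda$. Hence
\[
\|D(\tau_{ty}g-g)(x)\|\le\|\chi\|_{L^1}\big\|\tau_{t(y-x'/|x'|)}g-g\big\|+\|g\|\,\big\|\chi(\cdot-t/|x'|)-\chi\big\|_{L^1}.
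\]
For fixed $r$ the right hand side tends to zero along $\cu$, uniformly in $t\in[0,r]$. So $\lim_\cu D(M^r_yg-g)=0$ for each $r$. Since $D$ is bounded and $M^r_yg\to M_yg$ uniformly, the claim follows.

The function $M_yg$ is ergodic and invariant under $N+\R y$. Starting from $N=0$ and $g=f$, we may therefore apply the claim $\dim Y$ times. We get a basis of $Y$ and the relation $\lim_\cu D(f-M_Yf)=0$. Finally, $DM_Yf$ is a continuous function on $X/Y$, so it tends along $\cu$ to its value at $a$. This proves \eqref{eq:lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ab}]
If $\chi$ is a probability density supported in $[1-\varepsilon,1+\varepsilon]$ then $\|Df-f\|\le\sup_{|\lambda-1|\le\varepsilon}\|f(\lambda\,\cdot)-f\|$. So \eqref{eq:ab} follows from Proposition \ref{pr:dil}.

It remains to see that the elements of $\cg_X(\cb)$ are ergodic and satisfy $\|f(\lambda\,\cdot)-f\|\to0$ as $\lambda\to1$. Both properties define closed subspaces, so we may assume $f\in C_{\mathrm c}(X/Y;\cb)$. The second property is then clear. If $y\in Y$ then $M^r_yf=f$. If $y\notin Y$ then the time spent by $x+ty$ in the support of $f$ is bounded independently of $x$, so $\|M^r_yf\|=O(1/r)$.
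\end{proof}

\section{Finite dimensional symplectic subspaces}

Throughout this section $\Xi$ and $W$ are arbitrary and $F\in\Gs(\Xi)$ is fixed.

\subsection{Factorization}\label{ss:fact}
By the Stone--von Neumann theorem \cite[Ch.~1]{Fo} we may write $\ch=\ch_F\otimes\ch'$ in such a way that
\[
W(F)''=B(\ch_F)\otimes1,\qquad\rf(F)=K(\ch_F)\otimes1.
\]
Let $(e_i)_{i\ge1}$ be an orthonormal basis of $\ch_F$, and set $e_{ij}=|e_i\rangle\langle e_j|\otimes1$ and $p_n=\sum_{i\le n}e_{ii}$. For $S\in B(\ch)$ the strongly convergent sum $S_{ij}=\sum_le_{li}Se_{jl}$ commutes with $W(F)$, and
\begin{equation}\label{eq:matrix}
p_nSp_n=\textstyle\sum_{i,j\le n}e_{ij}S_{ij}.
\end{equation}
If $S$ commutes with $W(F^\sigma)$ then so does $S_{ij}$, hence $S_{ij}\in\Com$.

We treat two cases at the same time:
\[
(\cc,\mathcal N)=(\C,\,W(F)'')\qquad\text{or}\qquad(\cc,\mathcal N)=(\Com,\,W(F^\sigma)').
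\]
Let $\cb=\rf(F)\cdot\cc$. In both cases $\mathcal N$ is stable under $\alpha_\xi$ for $\xi\in F$. Since $p_nK\to K$ in norm for $K\in\rf(F)$, the relation \eqref{eq:matrix} gives
\begin{equation}\label{eq:inB}
S\in\mathcal N,\ K\in\rf(F),\ \xi\in F\ \Longrightarrow\ K^*\alpha_\xi(S)K\in\cb.
\end{equation}

If $E\subset F$ is a subspace, let $Y_E=E^\sigma\cap F$. Every subspace of $F$ is of this form. The map $\xi\mapsto\sigma(\xi,\cdot)|_E$ identifies $F/Y_E$ with $E^*$.

\begin{lemma}\label{lm:RL}
Let $E\subset F$, $\mu\in L^1(E)$, $K\in\rf(F)$ and $v\in\ch$. Then $\alpha_\xi(W(\mu))K$ and $\alpha_\xi(W(\mu))v$ are functions of class $C_0$ of the variable $\sigma(\xi,\cdot)|_E\in E^*$, for the norm topologies.
\end{lemma}

\begin{proof}
The maps $\eta\mapsto W(\eta)K$ and $\eta\mapsto W(\eta)v$ are bounded and norm continuous on $E$. By \eqref{eq:alpha}, our two functions are Fourier transforms of Bochner integrable functions on $E$, and the Riemann--Lebesgue lemma applies.
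\end{proof}

\subsection{From functions to operators}
The next construction is an operator valued variant of Werner's convolutions \cite{We}. Normalize the Lebesgue measure of $F$ so that $h\mapsto\hat h$, with $\hat h(\xi)=\int_F\e^{\rmi\sigma(\xi,\eta)}h(\eta)\,\dd\eta$, is unitary in $L^2(F)$. For $\rho,\theta\in C_{\mathrm c}(F)$ we have $W(\theta)^*=W(\overline{\theta(-\,\cdot)})$ and $W(\rho)W(\theta)=W(\rho\circledast\theta)$, where
\[
(\rho\circledast\theta)(\xi)=\int_F\e^{-\frac{\rmi}{2}\sigma(\eta,\xi)}\rho(\eta)\theta(\xi-\eta)\,\dd\eta
\]
is again in $C_{\mathrm c}(F)$.

Let $L=W(\theta)$ and $L_\xi=\alpha_{-\xi}(L)$. By \eqref{eq:alpha}, $L_\xi v$ is the Fourier transform at $-\xi$ of $\eta\mapsto\theta(\eta)W(\eta)v$. So Plancherel's theorem for $\ch$-valued functions gives, for any $S\in B(\ch)$,
\begin{equation}\label{eq:planch}
\int_F\braket{L_\xi u}{SL_\xi v}\,\dd\xi=\int_F|\theta(\eta)|^2\braket{u}{\alpha_\eta(S)v}\,\dd\eta.
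\end{equation}
Assume $\|\theta\|_{L^2}=1$, so that $\int\|L_\xi v\|^2\dd\xi=\|v\|^2$. If $g:F\to B(\ch)$ is bounded and continuous, the Cauchy--Schwarz inequality shows that
\[
\Lambda_\theta g=\int_F\alpha_{-\xi}\big(L^*g(\xi)L\big)\,\dd\xi=\int_FL_\xi^*\,\alpha_{-\xi}(g(\xi))\,L_\xi\,\dd\xi
\]
is an absolutely convergent weak integral and that $\|\Lambda_\theta g\|\le\|g\|$.

\begin{lemma}\label{lm:quant}
If $E\subset F$ then $\Lambda_\theta$ maps $C_0(F/Y_E;\cb)$ into $\rf(E)\cdot\cc$. Hence it maps $\cg_F(\cb)$ into $\rf\cdot\cc$.
\end{lemma}

\begin{proof}
For $\mu\in L^1(E)$ let $\hat\mu(\xi)=\int_E\e^{\rmi\sigma(\xi,\eta)}\mu(\dd\eta)$. These functions are dense in $C_0(F/Y_E)$. So it suffices to consider $g(\xi)=\hat\mu(\xi)W(\psi)C$ with $\psi\in C_{\mathrm c}(F)$ and $C\in\cc$. Since $C\in\Com$ factors out of the integral, we may take $C=1$.

We have $L^*W(\psi)L=W(w)$ for some $w\in C_{\mathrm c}(F)$. Let $h(\eta)=w(\eta)\braket{u}{W(\eta)v}$. Then $h\in C_{\mathrm c}(F)$ and $\braket{u}{\alpha_{-\xi}(W(w))v}=\hat h(-\xi)$. This function of $\xi$ is integrable, by the absolute convergence noted above. Fubini's theorem and Fourier inversion give
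\[
\braket{u}{(\Lambda_\theta g)v}=\int_F\hat\mu(\xi)\hat h(-\xi)\,\dd\xi=\int_Eh(\eta)\,\mu(\dd\eta)=\braket{u}{W(w\mu)v}.
\]
As $w\mu\in L^1(E)$, we get $\Lambda_\theta g\in\rf(E)$.
\end{proof}

\begin{lemma}\label{lm:rec}
Assume that $\xi\mapsto\alpha_\xi(S)$ is norm continuous on $F$ and let $\varepsilon>0$. There are $\theta$ as above and $K\in\rf(F)$ with $\|K\|\le1$ such that $g(\xi)=K^*\alpha_\xi(S)K$ satisfies $\|\Lambda_\theta g-S\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $V\subset F$ be an open neighborhood of zero on which $\|\alpha_\eta(S)-S\|\le\varepsilon/2$. Take $\theta\in C_{\mathrm c}(V)$ with $\|\theta\|_{L^2}=1$, and $K=W(\rho)$ with $\rho\in C_{\mathrm c}(F)$ a probability density. Then $KL=W(\theta_1)$ with $\theta_1=\rho\circledast\theta$. When the support of $\rho$ shrinks to $\{0\}$, the support of $\theta_1$ is eventually in $V$ and $\theta_1\to\theta$ in $L^2$. By \eqref{eq:planch} applied to $\theta_1$ we have $\Lambda_\theta g=\int|\theta_1(\eta)|^2\alpha_\eta(S)\,\dd\eta$. Hence
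\[
\|\Lambda_\theta g-S\|\le\tfrac{\varepsilon}{2}\|\theta_1\|_{L^2}^2+\big|1-\|\theta_1\|^2_{L^2}\big|\,\|S\|,
\]
which is less than $\varepsilon$ if the support of $\rho$ is small enough.
\end{proof}

\begin{proposition}\label{pr:local}
Let $S\in\mathcal N$. Assume that $\xi\mapsto\alpha_\xi(S)$ is norm continuous on $F$ and that $M^r_\xi S$ converges in norm for each $\xi\in F$. Then $\dist(S,\rf\cdot\cc)\le\delta_F(S)$.
\end{proposition}

\begin{proof}
Take $\varepsilon,\theta,K,g$ as in Lemma \ref{lm:rec}. The function $g$ is bounded and uniformly continuous, and is $\cb$-valued by \eqref{eq:inB}. It is ergodic because $(M^r_\eta g)(\xi)=K^*\alpha_\xi(M^r_\eta S)K$. Theorem \ref{th:ab} gives $\dist(g,\cg_F(\cb))\le\delta_F(S)$. Since $\Lambda_\theta$ is a contraction, Lemma \ref{lm:quant} gives $\dist(S,\rf\cdot\cc)\le\varepsilon+\delta_F(S)$.
\end{proof}

\section{Field algebra and extended field algebra}

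\subsection{Two projections}
Let $F\in\Gs(\Xi)$. With the notations of \S\ref{ss:fact}, choose a unit vector $\kappa\in\ch'$, define $J:\ch_F\to\ch$ by $Ju=u\otimes\kappa$, and set $\Pi_F(T)=(J^*TJ)\otimes1$. This is a contractive projection onto $W(F)''$ and a $W(F)''$-bimodule map. In particular it commutes with $\alpha_\xi$ for $\xi\in F$. It sends $\Com$ into $\C$. Since $\|T-\Pi_FT\|\le2\,\dist(T,W(F)'')$, we have
\begin{equation}\label{eq:Pi}
T=\lim\nolimits_F\Pi_FT\quad\text{in norm if }T\in\ra.
\end{equation}

Next let $N\subset\Xi$ be a subspace and $m$ an invariant mean on the discrete abelian group $N$. Define $A_NT$ by
\[
\braket{u}{(A_NT)v}=m\big(\eta\mapsto\braket{u}{\alpha_\eta(T)v}\big).
\]
Then $A_N$ is a contractive projection onto $W(N)'$ and a $W(N)'$-bimodule map. It commutes with all the $\alpha_\xi$, and $A_N\alpha_\eta=A_N$ for $\eta\in N$. The operator $A_NT$ lies in the convex hull of $\{\alpha_\eta(T)\mid\eta\in N\}$, closed in the weak operator topology.

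Any weak neighborhood of zero in $\Xi$ contains $F^\sigma$ for all large $F$. Hence
\begin{equation}\label{eq:A}
T=\lim\nolimits_FA_{F^\sigma}T\quad\text{in norm if $T$ satisfies (a)}.
\end{equation}
Condition (a) also implies that $\xi\mapsto\alpha_\xi(T)$ is norm continuous on $F$. So the $M^r_\xi T$ are Bochner integrals. Consequently, if $T$ satisfies (a) and (b), then $\Pi_FT$ and $A_{F^\sigma}T$ satisfy the continuity and convergence hypotheses of Proposition \ref{pr:local}.

\subsection{Necessity of the conditions}

\begin{lemma}\label{lm:nec}
The elements of $\rk\cdot\Com$ satisfy {\rm(a)} and {\rm(b)}. The elements $T$ of $\rf\cdot\Com$ also satisfy {\rm(c)} and $\delta(T)=0$.
\end{lemma}

\begin{proof}
Each condition defines a closed subspace; note that $\delta$ is a seminorm with $\delta(T)\le2\|T\|$. So let $T=W(\mu)C$ with $\mu$ a bounded measure on $E\in\G(\Xi)$ and $C\in\Com$.

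By \eqref{eq:alpha} we have $\|\alpha_\xi(T)-T\|\le\|C\|\int_E|\e^{\rmi\sigma(\xi,\eta)}-1|\,|\mu|(\dd\eta)$. This tends to zero if $\sigma(\xi,\cdot)|_E\to0$, which gives (a). The functions $\eta\mapsto\frac1r\int_0^r\e^{\rmi t\sigma(\xi,\eta)}\dd t$ converge boundedly and pointwise to the characteristic function of $\xi^\sigma=(\R\xi)^\sigma$. Hence
\begin{equation}\label{eq:mean}
M^r_\xi W(\mu)\to W(1_{\xi^\sigma}\mu)\quad\text{in norm},
\end{equation}
which gives (b).

Now let $\mu\in L^1(E)$. A function $f$ of class $C_0$ on $E^*$ satisfies $\|f(\lambda\,\cdot)-f\|\to0$ as $\lambda\to1$. So Lemma \ref{lm:RL} gives (c), and $\delta_F(T)=0$ for all $F\supset E$.
\end{proof}

\subsection{Intrinsic description of $\rf(E)$ and $\re(E)$}

\begin{proof}[Proof of Theorem \ref{th:comp}]
The space $\re(E)$ is closed, is stable under multiplication by $\Com$, and contains $\rf(E)$ \cite[Prop.~5.3]{GI}. So $\rf(E)\cdot\Com\subset\re(E)$.

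Let $T\in\re(E)$ and choose $F\in\Gs(\Xi)$ containing $E$. By (ii) we have $T\in W(F^\sigma)'$, and we use the case $\cc=\Com$. By (i) we may apply Lemma \ref{lm:rec} with $S=T$. The function $g(\xi)=K^*\alpha_\xi(T)K$ is continuous, $\cb$-valued by \eqref{eq:inB}, and $Y_E$-invariant by (ii).

Let $\mu_n\in L^1(E)$ be probability measures whose supports shrink to $\{0\}$. By (iii), $W(\mu_n)T\to T$ in norm. Therefore $g$ is the uniform limit of the functions $K^*\alpha_\xi(W(\mu_n))\,\alpha_\xi(T)K$. These vanish at infinity on $F/Y_E$, by the adjoint of Lemma \ref{lm:RL}. Thus $g\in C_0(F/Y_E;\cb)$, and Lemma \ref{lm:quant} gives $\dist(T,\rf(E)\cdot\Com)\le\varepsilon$. This proves the first equality.

If $F\supset E$ then $\Pi_F$ maps $\rf(E)\cdot\Com$ into $\rf(E)$. So $\re(E)\cap\ra\subset\rf(E)$ by \eqref{eq:Pi}, and the converse inclusion is clear.
\end{proof}

\subsection{Intrinsic description of $\re$ and $\rf$}

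\begin{proof}[Proof of Theorem \ref{th:dist}]
We know that $\re=\rf\cdot\Com$. By Lemma \ref{lm:nec} the seminorm $\delta$ vanishes on $\re$, so $\delta(T)\le2\,\dist(T,\re)$.

Let $T$ satisfy (a) and (b), and let $S=A_{F^\sigma}T\in W(F^\sigma)'$. The contraction $A_{F^\sigma}$ commutes with $\alpha$ and is an $\rf(F)$-bimodule map, so $\delta_F(S)\le\delta_F(T)$. Proposition \ref{pr:local} gives
\[
\dist(T,\re)\le\|T-A_{F^\sigma}T\|+\delta_F(T).
\]
Letting $F$ increase and using \eqref{eq:A} we get \eqref{eq:dist}. The description of $\re$ follows from \eqref{eq:dist} and Lemma \ref{lm:nec}. The constants are optimal by Examples \ref{ex:1} and \ref{ex:2} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The conditions are necessary by Lemma \ref{lm:nec}. Let $T\in\ra$ satisfy (a), (b), (c), and let $S=\Pi_FT\in W(F)''$. For $\xi\in F$ we have
\[
\big\|p_n\big(\alpha_{\lambda\xi}(S)-\alpha_\xi(S)\big)p_n\big\|\le\sum_{i,j\le n}\big|\braket{Je_i}{(\alpha_{\lambda\xi}(T)-\alpha_\xi(T))Je_j}\big|.
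\]
By (c) this tends to zero as $\lambda\to1$, uniformly in $\xi$. Since $p_nK\to K$ in norm for $K\in\rf(F)$, we get $\delta_F(S)=0$. Proposition \ref{pr:local} with $\cc=\C$ gives $\Pi_FT\in\rf$. Hence $T\in\rf$ by \eqref{eq:Pi}.

Now let $W$ be factorial. It suffices to show that any $T\in W(\Xi)''$ satisfying (a) belongs to $\ra$. The operator $S=A_{F^\sigma}T$ belongs to $W(\Xi)''\cap W(F^\sigma)'$. Its entries $S_{ij}$ therefore belong to $W(\Xi)''\cap\Com=\C$. By \eqref{eq:matrix}, $S$ is a strong limit of elements of $W(F)''$, so $S\in W(F)''$. Then $T\in\ra$ by \eqref{eq:A}.

Finally, an irreducible $W$ is factorial and has $W(\Xi)''=B(\ch)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:wap}]
Part (1) follows from $\rk\subset\ra$, Lemma \ref{lm:nec} and Theorem \ref{th:main}.

For (2), the operators with relatively weakly compact orbit form a closed $\alpha$-invariant subspace $\mathcal W$. The orbit of $W(\mu)$ is the image of a bounded subset of the Hilbert space $L^2(|\mu|)$ under the bounded linear map $h\mapsto W(h\mu)$. Hence $\rf\subset\mathcal W$.

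Conversely, on a weakly compact subset of $B(\ch)$ the weak topology coincides with the weak operator topology. So each group $t\mapsto\alpha_{t\xi}$ is weakly continuous on $\mathcal W$. A weakly continuous one parameter group on a Banach space is strongly continuous \cite[Th.~I.5.8]{EN}. Applied to a basis of $\Xi$, this gives (a) for $T\in\mathcal W$. By Eberlein's ergodic theorem, the Ces\`aro means of a bounded strongly continuous group converge in norm on each vector with relatively weakly compact orbit (\cite{Eb}, \cite[\S V.4]{EN}). This gives (b), and Theorem \ref{th:main} applies.
\end{proof}

\subsection{Examples}\label{ss:ex}
In the first three examples $\Xi=\R^2$, $\ch=L^2(\R)$ is the Schr\"odinger representation, and $q$ is the position operator. So $\re=\rf$, $\rf(\Xi)=K(\ch)$, and $\alpha_\xi(f(q))=f(q+x)$, where $x$ is a nonzero linear function of $\xi$.

\begin{example}\label{ex:1}
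The Weyl operator $T=\e^{\rmi q}$ satisfies (a) and (b) but not (c). For $\lambda\ne1$ we have $\sup_x|\e^{\rmi\lambda x}-\e^{\rmi x}|=2$, so $\delta(T)=2$. As $\dist(T,\rf)\le\|T\|=1$, the first inequality in \eqref{eq:dist} is an equality.
\end{example}

\begin{example}\label{ex:2}
Let $\varphi\in C_{\mathrm c}(-1,1)$ with $\varphi\ge0$ and $\max\varphi=1$. Let $T=f(q)$ with $f(y)=\sum_{n\ge1}(-1)^n\varphi(y-4^n)$. Clearly (a) holds. An interval of length $r$ meets $O(\log r)$ of the bumps, so (b) holds.

Fix $R>0$. If $\lambda$ is close enough to $1$ and $|y|\le R$, then $y+x$ and $y+\lambda x$ never lie in two different bumps, so $|f(y+\lambda x)-f(y+x)|\le1$. Since $1_{[-R,R]}(q)K\to K$ in norm for compact $K$, we get $\delta(T)\le1$.

Now take $\xi$ with $x=1$. If $S\in\rf$ then $\alpha_{r\xi}(S)$ has a strong limit $S_\infty$ as $r\to\infty$, by Lemma \ref{lm:RL}. Along $r=4^n$, with $n$ even or odd, $\alpha_{r\xi}(T)$ tends strongly to $\pm\varphi(q)$. Hence $\|T-S\|\ge\max_\pm\|\pm\varphi(q)-S_\infty\|\ge1$. So the second inequality in \eqref{eq:dist} is an equality.
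\end{example}

\begin{example}
The operator $1_{[0,1]}(q)$ satisfies (b) and (c) but not (a). The operator $\arctan q$ satisfies (a) and (c) but not (b): for $x=1$ its means converge strongly to $\pi/2$, while each of them has $-\pi/2$ in its spectrum. In both cases (c) holds because the matrix elements of $f(q+x)$ are continuous in $x$ and have limits at $\pm\infty$.
\end{example}

\begin{example}
In (a) one cannot replace the weak topology by continuity on finite dimensional subspaces. Let $\Xi$ be an infinite dimensional Hilbert space, $W$ the Fock representation, and $T$ the projection on the vacuum. Its orbit is norm continuous for the norm of $\Xi$. The overlaps of coherent states are Gaussian, so for $\xi\neq0$ the means $M^r_\xi T$ tend to zero in the Hilbert--Schmidt norm. Between two coherent states, the matrix element of $\alpha_\xi(T)$ has the form $c\,\e^{-b\|\xi\|^2+\ell(\xi)}$ with $b>0$ and $\ell$ bounded and real linear; this gives (c). But each $F^\sigma$ contains vectors $\xi$ of arbitrarily large norm, so (a) fails and $T\notin\rf$.
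\end{example}

\section{Subalgebras of $\rf$ and dynamics}

\subsection{Graded subalgebras}
We first check that
\begin{equation}\label{eq:PA}
\cp_ET=A_{E^\sigma}T\qquad\text{for }T\in\rf,\ E\in\G(\Xi),
\end{equation}
whatever invariant mean is used. Let $T=W(\mu)$ with $\mu\in L^1(G)$. If $G\subset E$, both sides are equal to $T$. Otherwise there is $\xi\in E^\sigma\setminus G^\sigma$. Then $\xi^\sigma\cap G$ is a null set in $G$, so $M^r_\xi T\to0$ in norm by \eqref{eq:mean}. Hence $A_{E^\sigma}T=A_{E^\sigma}M^r_\xi T\to0$.

\begin{proof}[Proof of Theorem \ref{th:sub}]
Set $\cp_{E_\cs}=0$ if $E_\cs$ does not exist. By \eqref{eq:PA}, the condition of the theorem means that $\cp_ET=\cp_{E_\cs}T$ for all $E$. The operators $T\in\rf$ with this property form a closed subspace $\mathcal V$. It contains $\rf(\cs)$, because for $G\in\cs$ we have $G\subset E$ if and only if $G\subset E_\cs$. It is stable under each $\cp_F$, because these projections commute. Since $T=\lim_F\cp_FT$, it suffices to prove that $\mathcal V\cap\cp_F\rf\subset\rf(\cs)$ for a fixed $F\in\G(\Xi)$.

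Let $\ri_k$ be the closed linear span of the $\rf(G)$ with $G\subset F$ and $\dim G\ge k$. This is a decreasing sequence of ideals of $\ri_0=\cp_F\rf$, and $\ri_k=0$ for $k>\dim F$. Let $\pi:\ri_k\to\ri_k/\ri_{k+1}$ be the quotient map. The subalgebras $\pi(\rf(G))$ with $G\subset F$ and $\dim G=k$ annihilate each other and span a dense subspace, so the quotient is their $c_0$-direct sum. The $G$-coordinate of $\pi(T)$ is $\pi(\cp_GT)$: this is clear for finite sums of components and extends by continuity.

Let $T\in\mathcal V\cap\ri_k$. If $\dim G=k$ and $G\notin\cs$, then $G_\cs$ does not exist or has dimension less than $k$, so $\cp_GT=\cp_{G_\cs}T=0$. Therefore $\pi(T)$ lies in the closure of the image of the $C^*$-algebra $\rf(\cs)\cap\ri_k$. This image is closed, so $T-S\in\mathcal V\cap\ri_{k+1}$ for some $S\in\rf(\cs)$. After finitely many steps we get $T\in\rf(\cs)$.
\end{proof}

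\subsection{Weak integrals and dynamics}

\begin{proof}[Proof of Corollary \ref{co:int}]
Let $(\ell_n)$ be a bounded sequence of normal linear forms on $B(\ch)$ which tends to zero pointwise on $\rf$. By dominated convergence, $\ell_n(T)=\int\ell_n(T_s)\,\nu(\dd s)\to0$. By Lemma \ref{lm:nec} this applies to
\[
\ell_n(S)=\braket{u_n}{(M_\xi^{r_n}S-M_\xi^{r_n'}S)v_n}\quad\text{and}\quad
\ell_n(S)=\braket{u}{(\alpha_{\lambda_n\xi_n}(S)-\alpha_{\xi_n}(S))v},
\]
for arbitrary unit vectors $u_n,v_n$, arbitrary $\xi_n\in\Xi$, and any $r_n,r_n'\to\infty$ and $\lambda_n\to1$. So $T$ satisfies (b) and (c), and the first assertion follows from Theorem \ref{th:main}.

If $\dim\Xi$ is at most countable, the weak topology of $\Xi$ is metrizable and (a) may be tested on sequences $\xi_n\to0$. We then get (a) by taking $\ell_n(S)=\braket{u_n}{(\alpha_{\xi_n}(S)-S)v_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:dyn}]
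The map $s\mapsto V(s)=\e^{\rmi sH_0}V\e^{-\rmi sH_0}\in\rf$ is bounded and strongly continuous. For $t\ge0$ we have the norm convergent Dyson series
\[
\Gamma_t:=\e^{\rmi tH}\e^{-\rmi tH_0}=1+\sum_{n\ge1}\rmi^n\int_{0\le s_1\le\dots\le s_n\le t}V(s_1)\cdots V(s_n)\,\dd s_1\cdots\dd s_n,
\]
and there is a similar one for $t\le0$. Each term belongs to $\rf$ by Corollary \ref{co:int}, so $\Gamma_t$ is a unitary element of $\rf$. Hence $\e^{\rmi tH}\rf\e^{-\rmi tH}=\Gamma_t\rf\Gamma_t^*=\rf$.
\end{proof}

\end{document}
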